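\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage, charter, thm-restate, hyperref}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}

\def\reals{{\mathbb R}}
\def\eps{{\varepsilon}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\adj}{adj}

\title{Implicit representations via order types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a $d$-dimensional semialgebraic family of graphs, vertices are points of $\reals^d$ and edges are decided by the signs of a fixed list of polynomials. Cardinal and Sharir (WG 2026) proved that such a family has adjacency labels of $O(n^{1-2/(d+1)+\eps})$ bits, using two multilevel polynomial partitioning theorems. We give a short proof with no polynomial partitioning. From real algebraic geometry it needs only Warren's bound on sign patterns and the Tarski--Seidenberg theorem.

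The proof also yields smaller labels. Cutting the vertex set into arbitrary blocks and recording their order types gives $O(\sqrt n\log n)$ bits in every dimension, which already implies the theorem for $d\ge 3$. For $d=2$, choosing the blocks with the help of a random sample gives $O(n^{1/3}\log^2 n)$ bits. Our decoder is computable, as the theorem requires, but we do not claim that it is fast.
\end{abstract}

\section{Introduction}

An adjacency labeling spreads the description of a graph over its vertices, so that any two of them can tell from their own shares whether they are neighbors. This paper is about the size of these shares for graphs defined by polynomial inequalities. We recall the definitions and explain the idea of the proof before stating the results in Section~\ref{sec:results}.

\subsection{Adjacency labeling schemes}

An \emph{$L(n)$-bit adjacency labeling scheme} for a family of simple graphs is given by a computable Boolean function of two binary words, the \emph{decoder}. For each $n$-vertex graph of the family, it must be possible to label the vertices by words of $L(n)$ bits so that the decoder accepts the labels of $u$ and $v$ exactly when $uv$ is an edge. Such schemes, also called \emph{implicit representations}, go back to Muller~\cite{Mul} and to Kannan, Naor, and Rudich~\cite{KNR}.

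Hatami and Hatami~\cite{HH} showed that, for every $\delta>0$, a hereditary family with only $2^{O(n\log n)}$ graphs on $n$ vertices may require labels of $n^{1/2-\delta}$ bits. Alon~\cite[Section~3]{Alon24} asked whether $O(\sqrt n\log n)$ bits always suffice for families of this size, and pointed to semialgebraic families as important examples.

\subsection{Semialgebraic graphs}

A subset of $\reals^N$ is \emph{semialgebraic of complexity $t$} if membership in it is a Boolean function of the signs, in $\{-1,0,1\}$, of $t$ real polynomials of degree at most $t$. A \emph{$d$-dimensional semialgebraic family} is specified by one symmetric semialgebraic set $E\subseteq\reals^d\times\reals^d$. Each graph of the family has a vertex set $V\subset\reals^d$, and distinct $u,v\in V$ are adjacent when $(u,v)\in E$. For example, unit disk graphs form a two-dimensional family, and disk graphs a three-dimensional one. Throughout, the constants in $O(\cdot)$ may depend on the dimensions and on $t$, and we assume $n\ge2$.

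\subsection{Adjacency labeling schemes via order types}

After linearization, evaluating the predicate amounts to locating a point with respect to a constant number of hyperplanes. Take a block of $m$ points. The way a hyperplane splits the block can be specified by naming a constant number of its points, provided that the reader knows the \emph{order type} of the block, that is, the signs of the determinants formed by its points. Although there are many such determinants, there are only $2^{O(m\log m)}$ order types.

So each point of the block can store the whole order type in $O(m\log m)$ bits, and each hyperplane then spends only $O(\log m)$ bits on the block. With $n/m$ blocks, the two costs balance at $m=\sqrt n$.

\subsection{Our results}
\label{sec:results}

Our goal is a simple proof of the following statement.

\begin{thm}[Cardinal and Sharir~\cite{CS}]
\label{thm:main}
For every $\eps>0$, every $d$-dimensional semialgebraic family has an $O(n^{1-2/(d+1)+\eps})$-bit adjacency labeling scheme. The implied constant depends only on $\eps$, $d$, and the complexity of the predicate.
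\end{thm}

We obtain it from two sharper bounds.

\begin{restatable}{thm}{alldim}
\label{thm:sqrt}
Every semialgebraic family, of any dimension, has an $O(\sqrt n\log n)$-bit adjacency labeling scheme.
\end{restatable}

\begin{restatable}{thm}{twodim}
\label{thm:plane}
Every two-dimensional semialgebraic family has an $O(n^{1/3}\log^2 n)$-bit adjacency labeling scheme.
\end{restatable}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $d\ge3$ we have $1-2/(d+1)\ge1/2$, so Theorem~\ref{thm:sqrt} applies. For $d=2$ we have $1-2/(d+1)=1/3$, so Theorem~\ref{thm:plane} applies. For $d=1$, sort the vertices along the line. Each neighborhood is a union of $O(1)$ intervals of this order (Observation~\ref{obs:line} below). A vertex stores its own rank and the ranks of the endpoints of its intervals, in $O(\log n)$ bits.
\end{proof}

\begin{corollary}
Unit disk graphs and segment intersection graphs have labels of $O(n^{1/3}\log^2 n)$ bits. Disk graphs, and intersection graphs of balls in any fixed dimension, have labels of $O(\sqrt n\log n)$ bits.
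\end{corollary}

Only segments need a comment, and we argue as in~\cite{CS}. Two segments meet if and only if an endpoint of one lies on the other, or the line of each strictly separates the endpoints of the other. This is a Boolean combination of conditions that involve one endpoint and one segment, hence of relations in $\reals^2\times\reals^4$. Our proof of Theorem~\ref{thm:plane} covers these, because it needs only one side to be two-dimensional.

\subsection{Discussion}

Fitch~\cite{Fitch} gave the first labels of size $O(n^{1-\delta})$ for semialgebraic families, with $\delta>0$ depending on the family. The method of Alon~\cite{Alon24} gives $O(n^{1-1/d}\log n)$ bits. Cardinal and Sharir~\cite{CS} derive Theorem~\ref{thm:main} from a balanced decomposition of the graph into bicliques. They build a partition tree with the polynomial partitions of Agarwal, Aronov, Ezra, and Zahl~\cite{AAEZ}, and attach to its leaves dual trees built with those of Matou\v{s}ek and Pat\'akov\'a~\cite{MP}. Both phases recurse on the dimension of the zero sets of the partitioning polynomials. None of this is used here.

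Cardinal and Sharir ask whether their bound can be improved. Theorem~\ref{thm:sqrt} lowers the exponent for every $d\ge4$, and answers Alon's question in the semialgebraic case. Their construction does have advantages beyond the statement of Theorem~\ref{thm:main}: it produces bicliques, it can be computed in subquadratic time, and its labels can be decoded in linear time. We do not recover these features. Our decoder enumerates sign patterns by brute force.

The ingredients of our proof are known. The counting of order types is due to Goodman and Pollack~\cite{GP} and Alon~\cite{Alon86}. The closest use of it that we know is by Cardinal, Chan, Iacono, Langerman, and Ooms~\cite{CCILO}, whose data structure replaces each very small subarrangement by a pointer into a table of order types. Describing a halfspace by a few tight constraints is the usual sample compression argument (see~\cite{FW}). Linearization and the separate treatment of each polynomial appear in~\cite{Fitch}. In the plane, we use random sampling in the style of Clarkson and Shor~\cite{ClS}, with the block size $n^{1/3}$ familiar from Hopcroft's problem (see~\cite{CZ}). We also serve half of the input at a time, as in Matou\v{s}ek~\cite{Mat93}. What is new, to our knowledge, is the lopsided encoding of Lemma~\ref{lem:block} and its use in place of partition trees.

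\subsection{Sign patterns and quantifier elimination}

We quote two classical theorems. A \emph{sign pattern} of real polynomials $g_1,\ldots,g_M$ in $N$ variables is a vector $(\sign g_1(w),\ldots,\sign g_M(w))$ with $w\in\reals^N$.

\begin{thm}[Warren~\cite{War}; see {\cite[Section~5]{Alon95}} for this version with zero signs]
\label{thm:warren}
If $M\ge N$, then $M$ real polynomials of degree at most $D$ in $N$ variables have at most $(8eDM/N)^N$ sign patterns.
\end{thm}

\begin{thm}[Tarski--Seidenberg; see~\cite{BPR}]
\label{thm:tarski}
A coordinate projection of a semialgebraic subset of $\reals^N$ of complexity $t$ is semialgebraic, of complexity bounded in terms of $N$ and $t$. Moreover, there is an algorithm that decides whether a system of polynomial equations and inequalities with integer coefficients has a real solution.
\end{thm}

Cutting the line at the roots of the nonzero defining polynomials gives one more fact.

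\begin{observation}
\label{obs:line}
If $X\subseteq\reals$ is semialgebraic of complexity $t$, then $\reals$ splits into at most $2t^2+1$ intervals, possibly single points, each contained in $X$ or disjoint from it.
\end{observation}

\subsection{Plan of the paper}

Section~\ref{sec:all} contains the encoding of a block and the proof of Theorem~\ref{thm:sqrt}. Section~\ref{sec:plane} contains the proof of Theorem~\ref{thm:plane}.

\section{Semialgebraic graphs}
\label{sec:all}

We begin with the bound that holds in all dimensions.

\alldim*

It is convenient to separate the two arguments of the predicate. Fix a semialgebraic relation $E\subseteq\reals^d\times\reals^{d'}$, and let $P\subset\reals^d$ and $S\subset\reals^{d'}$ have at most $n$ elements each. A \emph{labeling of $E$ on $P\times S$} assigns words to the elements of $P$ and $S$ so that an algorithm, depending only on $E$, decides whether $(p,s)\in E$ from the words of $p$ and $s$.

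To label a graph, take $P=S=V$ and give each vertex its two words, together with a serial number to detect the case $u=v$. A Boolean combination of $O(1)$ relations is labeled by concatenating their labels. All labels include $n$, are written with self-delimiting fields, and are padded to a common length. This does not affect the bounds.

\subsection{Encoding a block}

\begin{lemma}
\label{lem:block}
Let $B\subset\reals^d$ have at most $m$ points, where $m\ge2$. There are words $\alpha_B(p)$ of $O(m\log m)$ bits, for $p\in B$, and words $\beta_B(s)$ of $O(\log m)$ bits, for $s\in\reals^{d'}$, such that an algorithm depending only on $E$ decides whether $(p,s)\in E$ from $m$, $\alpha_B(p)$, and $\beta_B(s)$.
\end{lemma}

\begin{proof}
By concatenation, it is enough to recover the sign of one polynomial $f(p,s)$ of degree at most $t$. Write
\[
f(p,s)=\langle a(p),b(s)\rangle,
\]
where $a(p)\in\reals^k$ lists the $k=\binom{d+t}{d}$ monomials of degree at most $t$ in $p$. Put $\mu=m+k$, and let $a_1,\ldots,a_\mu$ be a list of vectors that includes $a(p)$ for every $p\in B$, as well as a basis of $\reals^k$. For $I\in[\mu]^k$, let $A_I$ be the $k\times k$ matrix whose rows are the vectors indexed by $I$.

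\smallskip\noindent\emph{The word of $s$.}
Let $\sigma_i=\sign\langle a_i,b(s)\rangle$, and consider the polyhedron of all $z\in\reals^k$ with
\[
\langle a_i,z\rangle\ge1\ \text{ if }\sigma_i=1,\qquad
\langle a_i,z\rangle=0\ \text{ if }\sigma_i=0,\qquad
\langle a_i,z\rangle\le-1\ \text{ if }\sigma_i=-1 .
\]
It contains a large positive multiple of $b(s)$, and it contains no line, because the $a_i$ span $\reals^k$. It therefore has a vertex $z$, at which $k$ linearly independent constraints are tight. In other words, $z=A_I^{-1}\sigma_I$ for some $I\in[\mu]^k$, where $\sigma_I=(\sigma_i)_{i\in I}$. We set $\beta_B(s)=(I,\sigma_I)$, which takes $O(\log m)$ bits.

\smallskip\noindent\emph{The word of $p$.}
For $i\in[\mu]$, $I\in[\mu]^k$, and $\tau\in\{-1,0,1\}^k$, define
\[
g_{i,I,\tau}=\det(A_I)\,\langle a_i,\adj(A_I)\,\tau\rangle ,
\]
where $\adj$ denotes the adjugate matrix. Viewed as functions of the $k\mu$ coordinates of $a_1,\ldots,a_\mu$, these are $3^k\mu^{k+1}$ integer polynomials of degree at most $2k$, and they depend only on $k$ and $m$. By Theorem~\ref{thm:warren}, they have $2^{O(m\log m)}$ sign patterns. The word $\alpha_B(p)$ consists of an index $i$ with $a_i=a(p)$, and the position of the pattern of our vectors in the lexicographic list of all these patterns. This takes $O(m\log m)$ bits.

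\smallskip\noindent\emph{Decoding.}
The decoder generates the list by testing every candidate sign vector with the algorithm of Theorem~\ref{thm:tarski}. It finds the pattern named in $\alpha_B(p)$ and reads off the sign of
\[
g_{i,I,\sigma_I}=\det(A_I)^2\,\langle a_i,z\rangle .
\]
Since $z$ lies in the polyhedron, this sign is $\sigma_i=\sign f(p,s)$.
\end{proof}

The decoder never sees the coefficients of $f$, so these may be arbitrary real numbers.

\subsection{Main construction}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
Let $m=\lceil\sqrt n\,\rceil$, and split $P$ arbitrarily into at most $m$ blocks of at most $m$ points. A point $p$ stores the number of its block $B$ and the word $\alpha_B(p)$. An element $s$ stores $\beta_B(s)$ for every block $B$. Both labels have $O(m\log m)$ bits, and Lemma~\ref{lem:block} decides whether $(p,s)\in E$.
\end{proof}

\section{Semialgebraic graphs in the plane}
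\label{sec:plane}

It remains to treat dimension two.

\twodim*

From now on $d=2$, while $d'$ is any constant. We write $p=(x,y)$ and put $m=\lceil n^{1/3}\rceil$. There will be about $m^2$ blocks of $m$ points, chosen so that each $s$ needs to store $\beta_B(s)$ for only $O(m)$ of them.

\subsection{Decomposition into monotone relations}

Call $E$ \emph{monotone} if $(x,y,s)\in E$ implies $(x,y',s)\in E$ for all $y'\ge y$. The following standard parity argument reduces the problem to this case.

\begin{lemma}
\label{lem:monotone}
The relation $E$ is a Boolean combination of $O(1)$ monotone semialgebraic relations of complexity $O(1)$.
\end{lemma}

\begin{proof}
For $j\ge1$, let $E_j$ be the set of triples $(x,y,s)$ for which there are $y_1<\cdots<y_j\le y$ such that $(x,y_i,s)$ is in $E$ for odd $i$ and outside $E$ for even $i$. These sets are monotone and nested. By Observation~\ref{obs:line} they are empty for $j>2t^2+1$, and by Theorem~\ref{thm:tarski} the others are semialgebraic of complexity $O(1)$.

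If $(x,y,s)\notin E_1$, then $(x,y,s)\notin E$. Otherwise, take the largest $j$ with $(x,y,s)\in E_j$. The triples $(x,y,s)$ and $(x,y_j,s)$ are both in $E$ or both outside it, since otherwise $y$ would extend the sequence. Hence a triple lies in $E$ exactly when it lies in an odd number of the sets $E_j$.
\end{proof}

Assume now that $E$ is monotone. The sets $U(x,s)=\{y\mid(x,y,s)\in E\}$ are upward closed subsets of $\reals$, so any two are comparable by inclusion. For each $x\in\reals$, let $\prec_x$ be the linear order that lists $S$ by decreasing $U(x,s)$, with ties broken by a fixed numbering of $S$. If one pictures $s$ as the region above a curve, this is the order in which the vertical line at $x$ meets the curves. It has two properties.
\begin{enumerate}
\item[(a)] For $p=(x,y)$, the set $\Gamma(p)=\{s\in S\mid(p,s)\in E\}$ is an initial segment of $\prec_x$.
\item[(b)] For $s,s'\in S$, the set $\{x\mid s'\prec_x s\}$ is a union of $O(1)$ intervals.
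\end{enumerate}
Property (a) is immediate. For (b), suppose that $s$ is numbered before $s'$. Then $s'\prec_x s$ holds exactly when some $y$ satisfies $(x,y,s')\in E$ and $(x,y,s)\notin E$, so Theorem~\ref{thm:tarski} and Observation~\ref{obs:line} apply. The opposite case follows by taking complements.

\subsection{Choosing the blocks}

\begin{lemma}
\label{lem:half}
If $E$ is monotone and $|S|>m$, then there is a set $S'\subseteq S$ with $|S'|\ge|S|/2$ such that $E$ has a labeling on $P\times S'$ with $O(m\log n)$ bits.
\end{lemma}

\begin{proof}
Draw $r_1,\ldots,r_m$ from $S$, uniformly and independently. For $p\in P$, $s\in S$, and $x\in\reals$, define the \emph{levels}
\[
\lambda(p)=|\{i\mid r_i\in\Gamma(p)\}|,\qquad \lambda_s(x)=|\{i\mid r_i\prec_x s\}| .
\]
Let $p=(x,y)$. By (a), the set $\Gamma(p)$ contains $\{s'\mid s'\prec_x s\}$ if $(p,s)\in E$, and is contained in it otherwise. Hence
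\begin{equation}
\label{eq:levels}
\lambda(p)>\lambda_s(x)\ \Rightarrow\ (p,s)\in E,\qquad\qquad
\lambda(p)<\lambda_s(x)\ \Rightarrow\ (p,s)\notin E .
\end{equation}
Say that $p$ and $s$ are \emph{close} if $\lambda(p)=\lambda_s(x)$.

\smallskip\noindent\emph{Few pairs are close.}
Fix $p=(x,y)$. If the two initial segments $\Gamma(p)$ and $\{s'\mid s'\prec_x s\}$ differ in $j$ elements, then $s$ is close to $p$ exactly when the sample misses these elements. This has probability $(1-j/|S|)^m\le e^{-jm/|S|}$. The value $j=0$ occurs for at most one $s$, and each $j\ge1$ for at most two. The expected number of elements close to $p$ is thus at most
\[
1+2\sum_{j\ge1}e^{-jm/|S|}\ \le\ 1+\frac{2|S|}{m}\ \le\ \frac{3|S|}{m}.
\]
Fix a sample with at most $3n|S|/m\le3m^2|S|$ close pairs in total. Let $S'$ consist of the elements that are close to at most $6m^2$ points. Then $|S'|\ge|S|/2$.

\smallskip\noindent\emph{Close points lie in few blocks.}
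Sort $P$ by level, and within each level by $x$-coordinate. Cut this list into blocks of $m$ consecutive points, the last one possibly shorter. Fix $s\in S'$. By (b), the $x$-axis splits into $O(m)$ intervals on each of which $\lambda_s$ is constant. Over one such interval, the points close to $s$ are precisely those of one given level, so they are consecutive in the list. The points close to $s$ therefore form $O(m)$ runs, of total length at most $6m^2$. A run of length $q$ meets at most $q/m+2$ blocks, so only $O(m)$ blocks contain a point close to $s$.

\smallskip\noindent\emph{The labels.}
A point $p=(x,y)$ stores the rank of $x$ among the $x$-coordinates of $P$, the level $\lambda(p)$, the number of its block $B$, and $\alpha_B(p)$. An element $s\in S'$ stores $\lambda_s$ as a step function of these ranks, with $O(m)$ steps. For each block $B$ that contains a point close to $s$, it also stores the number of $B$ and $\beta_B(s)$. Both labels have $O(m\log n)$ bits.

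The decoder compares $\lambda(p)$ with $\lambda_s(x)$. If they differ, it answers by~\eqref{eq:levels}. If they are equal, the label of $s$ contains $\beta_B(s)$ for the block $B$ of $p$, and it answers by Lemma~\ref{lem:block}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
By Lemma~\ref{lem:monotone}, we may assume that $E$ is monotone. Apply Lemma~\ref{lem:half}, remove $S'$ from $S$, and repeat while more than $m$ elements remain. There are at most $\log_2 n$ rounds. A point $p$ stores its labels from all rounds, and one adjacency bit for each of the at most $m$ leftover elements. An element $s$ stores the round in which it was removed and its label from that round, or else its position among the leftover elements. Every label has $O(m\log^2 n)=O(n^{1/3}\log^2 n)$ bits.
\end{proof}

\end{document}
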